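\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{The matrix dynamical system with usual and Hadamard inverses
has no general exact solution for $n\ge 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be the map that inverts a complex $n\times n$ matrix and then
inverts each entry of the result. Korepanov solved this dynamical system
exactly for generic initial data when $n\le4$, and on a $4n$-parameter family
of matrices when $n\ge5$. We prove that $n=4$ is the limit. For every
$n\ge5$, no iterate of $\Phi$ has an invariant hypersurface or a nonconstant
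rational conservation law, and the orbit of a very general matrix is Zariski
dense. No dense orbit is given by a formula built from an affine map of an
algebraic group and iterated products; this excludes an ansatz of Korepanov's
kind in every genus. For composite $n\ge8$ we also enlarge the family of exact
solutions, reaching the order of $n\log n$ parameters when $n$ is a power of~$4$.
\end{abstract}

\section{Introduction}
\label{sec intro}

Two involutions act on complex $n\times n$ matrices $\A=(a_{ij})$: the usual
inversion~$I$ and the Hadamard inversion~$J$, which replaces each entry by its
reciprocal. Their composition $\Phi=J\circ I$ arose in lattice statistical
mechanics. It respects the {\em gauge equivalence}
$\A\sim\mathcal B\A\mathcal C$, where $\mathcal B$ and $\mathcal C$ are
invertible diagonal matrices. So it also acts birationally on the torus $Y$, of
dimension $(n-1)^2$, formed by the gauge classes of matrices with nonzero entries.

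Korepanov~\cite{K} reduced $\Phi$ to a monomial map for $n=2,3$. For any $n$, he
found that on the matrices of theta-function ratios
\begin{equation}
a_{ij}=\frac{\vartheta(y-\lambda_i-\mu_j)}{\vartheta(x+\lambda_i+\mu_j)}
\label{ansatz}
\end{equation}
a step of evolution amounts, up to gauge and transposition, to the affine map
\begin{equation}
\textstyle (x,y)\mapsto\bigl(y-(n-2)x-\sum\lambda_i-\sum\mu_j,\ -x\bigr)
\label{affine}
\end{equation}
of the square of an elliptic curve. With the gauge included, this family has $4n$
parameters. That is enough for a generic matrix if $n=4$ (see also~\cite{Ko}), but
not if $n\ge5$. The question remains whether a richer ansatz, say of higher genus,
can give the general solution for $n\ge5$.

Later work on general matrices of these sizes concerns degree growth. Bedford and
Truong~\cite{BT}, confirming a conjecture of~\cite{AMV}, proved that for $n\ge5$
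the degrees of the iterates grow exponentially, at the rate given by the largest
root of $\lambda^2-(n^2-4n+2)\lambda+1$. This does not answer the question.
Indeed, the same number is the square of the spectral radius of~(\ref{affine}),
so the full growth rate is already attained on the exactly solvable family,
which has many conservation laws. We know of no earlier result that decides,
for any $n\ge5$, whether $\Phi$ has a conservation law.

The purpose of this paper is to settle both questions for all $n\ge5$.

\begin{theorem}
\label{th1}
Let $n\ge5$ and $k\ge1$.

{\rm(a)} The map $\Phi^k$ sends no irreducible hypersurface of $\C^{n\times n}$
birationally onto itself.

{\rm(b)} Every rational function $h$ of the matrix entries with $h\circ\Phi^k=h$
is constant.

{\rm(c)} Every matrix outside a countable union of proper subvarieties has a
Zariski dense forward orbit in $\C^{n\times n}$. So does every matrix whose
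entries are algebraically independent over~$\mathbb Q$.
\end{theorem}

To say what we mean by an exact solution, let $G$ be a connected complex
algebraic group, and let $\psi(g)=g_*L(g)$, where $g_*\in G$ and $L$ is a surjective
endomorphism. Take an orbit $g_\nu=\psi^\nu(g_0)$ and adjoin, one after another,
finitely many sequences of nonzero numbers defined by products:
\begin{equation}
t^{(i)}_{\nu+1}=c_i\bigl(g_\nu,t^{(1)}_\nu,\dots,t^{(i-1)}_\nu\bigr)\,t^{(i)}_\nu,
\qquad i=1,\dots,l.
\label{products}
\end{equation}
We call a sequence {\em explicit\/} if it has the form
$\pi(g_\nu,t^{(1)}_\nu,\dots,t^{(l)}_\nu)$. Here $c_i$ and $\pi$ are rational maps,
regular at the points where they are evaluated. The solutions in~\cite{K} make
$\Phi^{2\nu}(\A)$ explicit: $G$ is a torus or the square of an elliptic curve, and
the products~(\ref{products}) are the accumulated gauge factors.

\begin{theorem}
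\label{th2}
Let $n\ge5$ and $k\ge1$. If the orbit of $\A$ is Zariski dense, then the sequence
of gauge classes of $\Phi^{k\nu}(\A)$, $\nu\ge0$, is not explicit.
\end{theorem}

The group and all the other data may depend on $\A$ in any way.
Together with~\cite{K}, this shows that {\em the system has an explicit general
solution if and only if $n\le4$}.

The obstruction comes from the special solutions~(\ref{ansatz}) themselves. An
invariant hypersurface gives a polynomial in $2n$ points of~$\PP^{n-1}$
(section~\ref{sec polynomial}), and the matrices~(\ref{ansatz}) correspond to
points lying on an elliptic curve. In sections \ref{sec leading}--\ref{sec vanish}
we show that the polynomial can have no leading term along these configurations.
Sections \ref{sec laws} and~\ref{sec explicit} deduce the two theorems, and
section~\ref{sec other n} gives larger solvable families for composite~$n$.
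The use of point configurations is taken from Coble's theory~\cite{DO}; for the
role of elliptic curves in that theory, see~\cite{ET}.

\section{Invariant hypersurfaces: a polynomial in $2n$ vectors}
\label{sec polynomial}

Put $I'(\A)=(\A^{-1})^{\rm T}$, so that $\Phi^2=(J\circ I')^2$. Both $I'$ and $J$
commute with permutations of rows and of columns, and both conjugate a gauge
transformation to its inverse. Call a nonempty, possibly reducible hypersurface
$H\subset\C^{n\times n}$ {\em bi-invariant\/} if it is gauge invariant,
$I'$ preserves $H\cap{\rm GL}_n$, and $J$ preserves $H\cap(\C^*)^{n\times n}$.

Consider vectors $p_1,\dots,p_n,q_1,\dots,q_n\in\C^n$, and let $\Delta_{ij}$ be the
locus where $p_i$ and $q_j$ coincide as points of~$\PP^{n-1}$.

\begin{lemma}
\label{lem F}
If a bi-invariant hypersurface exists, then for some $m\ge1$ there is a nonzero
polynomial $F(p_1,\dots,q_n)$ with the following property:
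\begin{equation}
\begin{gathered}
\text{$F$ is homogeneous of degree $nm$ in each vector}\\
\text{and vanishes to order at least $(n-2)m$ on each $\Delta_{ij}$.}
\end{gathered}
\label{F}
\end{equation}
\end{lemma}

\pf Replace $H$ by the union of its images under all permutations of rows and
columns, and let $f$ be its reduced equation. Then $f$ is homogeneous of the same
degree $d\ge1$ in each row and each column, and has the same degree $\kappa$ in
each entry.

Write $f=\Pi^\varepsilon f_0$, where $\Pi=\prod a_{ij}$, $\varepsilon\in\{0,1\}$,
and no entry divides~$f_0$. Invariance under $J$ makes
$\Pi^{\kappa-\varepsilon}\cdot(f_0\circ J)$ a constant multiple of~$f_0$.
Comparing degrees in a row gives $n(\kappa-\varepsilon)=2(d-n\varepsilon)$, so
$\kappa\le2d/n$. Next, $(f\circ I')/f$ has no zeros or poles on~${\rm GL}_n$.
By homogeneity,
\begin{equation}
f(I'(\A))=c\,f(\A)\,(\det\A)^{-2d},\qquad c\ne0.
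\label{fI}
\end{equation}
Replacing $f$ by $f^n$, we may assume that $d=nm$ and $\kappa\le2m$.

Let $\mathcal P$ and $\mathcal Q$ be the matrices with columns $p_i$ and~$q_j$.
Using~(\ref{fI}), put
$$
F=(\det\mathcal P)^{2d}f(\mathcal P^{-1}\mathcal Q)
=c^{-1}(\det\mathcal Q)^{2d}f\bigl((\mathcal Q^{-1}\mathcal P)^{\rm T}\bigr).
$$
The two expressions have coprime denominators, so $F$ is a polynomial. It has
degree $d$ in each vector. In terms of $\A=\mathcal P^{-1}\mathcal Q$, the locus
$\Delta_{ij}$ is defined by the vanishing of the entries of column~$j$ other
than~$a_{ij}$. Each monomial of $f$ has degree at least $d-\kappa\ge(n-2)m$ in
these entries.\eop

Our key statement is the following. Its proof occupies the next three sections.

\begin{proposition}
\label{key}
For $n\ge5$ and $m\ge1$, no nonzero polynomial satisfies~{\rm(\ref{F})}.
Hence there is no bi-invariant hypersurface.
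\end{proposition}

\section{The leading term along an elliptic curve}
\label{sec leading}

An {\em elliptic normal curve\/} is a smooth curve $E$ of genus one and degree~$n$
spanning~$\PP^{n-1}$. The {\em slope\/} of a vector bundle on $E$ is its degree
divided by its rank, and the bundle is {\em semistable\/} if no subbundle has a
larger slope. In particular, the number of zeros of a nonzero section of a
semistable bundle is at most the slope. We use the following known facts.

\begin{itemize}
\item[(i)] Duals, tensor products and symmetric powers of semistable bundles are
semistable, and so are their pullbacks under isogenies. A semistable bundle of positive
degree on~$E$ has $H^1=0$ and $\dim H^0$ equal to the degree. One of integer slope is an
iterated extension of line bundles of that degree, which are unique up to
order. See \cite{At} and \cite[Chapter~3]{HL}.
\item[(ii)] The Fourier--Mukai transform on $E$ preserves
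semistability~\cite[Lemma~14.6]{P}. Thus, if $V$ is semistable of positive degree and
a line bundle $\mathcal L$ on $E\times E$ has degree zero on each $E\times\{s\}$, then
the direct image with fibres $H^0(V\otimes\mathcal L|_{E\times\{s\}})$ is semistable.
Indeed, it is a pullback of the transform of~$V$, twisted by a line bundle.
\item[(iii)] The normal bundle $N$ of an elliptic normal curve is
semistable (Ein and Lazarsfeld~\cite{EL}). Its rank is $n-2$ and its degree is~$n^2$.
\end{itemize}

Let $n\ge5$ and suppose that $F\ne0$ satisfies~(\ref{F}). We regard $F$ as a
section of $\OO(nm,\dots,nm)$ on $(\PP^{n-1})^{2n}$ and put
$$
\rho=n-2,\qquad r=n(n-4)=\rho^2-4,\qquad b=\rho m.
$$
Consider all configurations $x=(p_1,\dots,q_n)$ that lie on some elliptic normal
curve. Let $\ell\ge0$ be the smallest multiplicity of $F$ at such a configuration,
and fix a curve $E$ on which it is attained.

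For $x\in E^{2n}$, let $P_x$ be the term of degree $\ell$ in the Taylor expansion of
$F$ at~$x$. It is nonzero for general~$x$. Suppose $F$ has multiplicity at
least~$\ell$ all along an arc through~$x$. Differentiating the partial derivatives
of order $\ell-1$ along the arc, we see that $P_x$ is invariant under translation
by its velocity. Arcs inside $E^{2n}$ show that $P_x$ is a form
on~$\bigoplus_{k=1}^{2n}N_{x_k}$. Moreover, $H^1(N)=0$, so every section of $N$ is
the velocity of a deformation of~$E$. Hence {\em $P_x$ is invariant under
translations by~$H^0(N)$}.

Let $D_x=\sum p_i+\sum q_j$, regarded as a subscheme of~$E$, and let
$\mathcal D\subset E\times E^{2n}$ be the universal such divisor. The spaces
$R_x=H^0(N|_{D_x})$ form a vector bundle on~$E^{2n}$. We pull $P_x$ back to $R_x$ by
the evaluation map $R_x\to\bigoplus N_{x_k}$, which is bijective when the points
are distinct. Since $N(-D_x)$ is semistable of degree $-r<0$, there is an exact
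sequence
$$
0\to H^0(N)\to R_x\to H^1(N(-D_x))\to0 .
$$
So $P_x$ is a form on $H^1(N(-D_x))$. By Serre duality, the dual of this space is
$$
U_x=H^0(N^*(D_x)).
$$
The spaces $U_x$ are the fibres of the direct image $U$ of $N^*\otimes\OO(\mathcal D)$,
a bundle of rank~$r$ on~$E^{2n}$.

For a form $P$ on a vector space and a subspace~$K$, denote by $\deg_KP$ the degree
of $P(y+u)$ as a polynomial in $u\in K$, for general~$y$. Then $P$ vanishes on $K$
to order $\deg P-\deg_KP$, and $\deg_{K+K'}P\le\deg_KP+\deg_{K'}P$.

\begin{lemma}
\label{lem collision}
The family $P_x$ vanishes to order at least $b$ on each divisor
$\Delta_{ij}\cap E^{2n}$. After division it gives a nonzero section $\widehat P$ of
$$
\textstyle\Sym^\ell U\otimes\Lambda,\qquad
\Lambda=\OO_{E^{2n}}(nm,\dots,nm)\otimes\OO\bigl(-b\sum_{i,j}\Delta_{ij}\cap E^{2n}\bigr).
$$
If the only coincidence among the points of $x$ is $p_i=q_j=z$, then
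$\deg_K\widehat P_x\le b$, where $K$ is the annihilator of
$H^0(N^*(D_x-z))\subset U_x$.
\end{lemma}

\pf It suffices to work near a configuration with just this one coincidence.
Choose coordinates $(t,w)\in\C\times\C^\rho$ near $z$ in which $E=\{w=0\}$.
Let $p_i=(t_1,w_1)$, $q_j=(t_2,w_2)$ and $\tau=t_2-t_1$. By~(\ref{F}), $F$ lies in
the ideal $(\tau,w_2-w_1)^b$. So does $P_x$, which is the part of $F$ of degree~$\ell$
in the normal coordinates of all $2n$ points. Thus
$$
P_x=\sum_\beta c_\beta\,\tau^{\max(b-|\beta|,0)}\,(w_2-w_1)^\beta,
$$
with holomorphic $c_\beta$ independent of~$w_2$.

Near $z$, an element of $R_x$ is uniquely represented as $w_1+(t-t_1)u$, with
$u\in\C^\rho$, and evaluation gives $w_2-w_1=\tau u$. After this substitution $P_x$
is divisible by~$\tau^b$, and at $\tau=0$ the quotient is
$\sum_{|\beta|\le b}c_\beta u^\beta$. At $\tau=0$ the $u$-directions form the subspace
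$N(-D_x+z)/N(-D_x)$ of~$R_x$. Its image in $H^1(N(-D_x))$ is the kernel of the map
to $H^1(N(-D_x+z))$, and by duality this kernel is~$K$.\eop

\section{Two motions of the points along the curve}
\label{sec motions}

Choose an origin on~$E$ and fix a general $x\in E^{2n}$. Then $\widehat P_x\ne0$,
the $2n$ points are distinct, the $n^2$ sums $p_i+q_j$ are distinct, and so are the
$n^2$ differences $q_j-p_i$. Put
$$
V=N^*(D_x),\qquad W=H^0(V)^*,\qquad K_z=H^0(V(-z))^\perp\subset W\quad(z\in E).
$$
The bundle $V$ is semistable of rank $\rho$ and degree $r>\rho$. Hence $\dim W=r$,
and $K_z$ is the dual of the fibre~$V_z$, of dimension~$\rho$.

\begin{lemma}
\label{lem motions}
We have $\ell=rm$, and there is a nonzero form $P$ of degree $rm$ on $W$ such that
$\deg_{K_z}P\le b$ for at least $4n^2$ distinct points~$z$.
\end{lemma}

\pf We restrict $\widehat P$ to two elliptic curves through~$x$:
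$$
\Gamma_\pm\colon\ s\mapsto(p_1+s,\dots,p_n+s,\ q_1\pm s,\dots,q_n\pm s),\qquad s\in E.
$$

On $\Gamma_+$ the points never collide, so $\deg\Lambda=2n\cdot nm\cdot n=2n^3m$.
The divisor $\mathcal D$ on $E\times\Gamma_+$ consists of $2n$ disjoint translates of
the diagonal, so $\mathcal D^2=0$. The Riemann--Roch theorem on this surface gives
$$
\deg U|_{\Gamma_+}=\chi(N^*\otimes\OO(\mathcal D))=c_1(N^*)\cdot\mathcal D=-2n^3 .
$$
By (i) and~(ii), the bundle $\Sym^\ell U\otimes\Lambda$ is semistable on~$\Gamma_+$.
Its slope is $2n^3(m-\ell/r)$, and it has a nonzero section. Therefore $\ell\le rm$.

On $\Gamma_-$ the points $p_i+s$ and $q_j-s$ collide at the four solutions of
$2s=q_j-p_i$. So
$$
\deg\Lambda|_{\Gamma_-}=2n^3m-4n^2b=-2nrm .
$$
The sum of the $2n$ points is now constant, and hence so is their divisor class.
It follows that $\OO(\mathcal D)\cong\OO(D_x)\boxtimes B$ on $E\times\Gamma_-$ for
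some line bundle~$B$. Restriction to $\{z\}\times\Gamma_-$ shows that $\deg B=2n$. Thus
$U|_{\Gamma_-}=H^0(V)\otimes B$, and $\widehat P$ restricts to a nonzero element of
$$
\Sym^\ell H^0(V)\otimes H^0(B^\ell\otimes\Lambda),\qquad
\deg(B^\ell\otimes\Lambda)=2n(\ell-rm).
$$
Therefore $\ell\ge rm$.

So $\ell=rm$ and $B^\ell\otimes\Lambda$ is trivial. This means that along $\Gamma_-$
the section $\widehat P$ is {\em one constant nonzero form\/} $P$ on~$W$. The collisions
on $\Gamma_-$ occur one at a time, at the $4n^2$ distinct points $z$ with
$2z=p_i+q_j$. Lemma~\ref{lem collision} applies to each of them.\eop

\begin{lemma}
\label{lem all z}
The form $P$ satisfies
\begin{equation}
\deg P=rm,\qquad \deg_{K_z}P\le\rho m\quad\text{for all }z\in E.
\label{P}
\end{equation}
\end{lemma}

\pf Let $\delta=\max_z\deg_{K_z}P$, and suppose that $\delta>b$. Let $M$ be the kernel
of the surjection $H^0(V)\otimes\OO\to V$. Its fibres are $H^0(V(-z))$, so it is
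semistable by~(ii). It has rank $r-\rho$ and degree~$-r$. For every~$z$, the
form $P$ lies in the $(\ell-\delta)$th power of the ideal generated by~$M_z$.
Its class modulo the next power is a nonzero section $Q$ of the semistable bundle
$\Sym^{\ell-\delta}M\otimes\Sym^\delta V$. Since $\ell=rm$ and $b=\rho m$, the slope
of this bundle is
$$
\delta\,\frac r\rho-(\ell-\delta)\frac r{r-\rho}
=(\delta-b)\Bigl(\frac r\rho+\frac r{r-\rho}\Bigr)<(\delta-b)(n+3).
$$

Let $t$ be a coordinate centred at one of the $4n^2$ points of
Lemma~\ref{lem motions}. Choose a holomorphically varying basis
$\sigma_1(t),\dots,\sigma_r(t)$ of $H^0(V)$ whose first $r-\rho$ members span~$M$.
Each monomial of $P$ in the $\sigma_k(0)$ has at least $\ell-b$ factors with
$k\le r-\rho$. Substitute $\sigma_k(0)=\sigma_k(t)+O(t)$. A monomial in the
$\sigma_k(t)$ with only $\ell-\delta$ such factors then has a coefficient
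$O(t^{\delta-b})$. So $Q$ has at least $4n^2(\delta-b)$ zeros, counted with
multiplicity. This exceeds the slope, a contradiction.\eop

\section{The leading term vanishes}
\label{sec vanish}

To finish the proof of Proposition~\ref{key}, we show that no nonzero form
satisfies~(\ref{P}). The reason depends on~$n$.

\subsection{$n=5$}

Here $\rho=3$ and $r=5$. The projective planes of the subspaces $K_z$ form a
$\PP^2$-bundle over~$E$, which maps to the space $\PP^4$ of lines in~$W$. The pullback of the hyperplane
class has cube $\deg V=5$. So the image is an irreducible hypersurface whose degree
divides~$5$. It is not a hyperplane, because a linear form vanishing on all $K_z$
is the zero section of~$V$. Hence it is a quintic. By~(\ref{P}), $P$ vanishes on it to
order at least $5m-3m=2m$. This requires $\deg P\ge10m$, whereas $\deg P=5m$.

\subsection{$n=6$}

Here $\rho=4$ and $r=12$. By~(i), $N$ is an iterated extension of four line bundles
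of degree~$9$. Translations by points of order two preserve $\OO_E(1)$, so they
extend to projective transformations and preserve~$N$. They act freely on the classes
of line bundles of odd degree. Thus the four line bundles are pairwise
non-isomorphic, and all extensions between them split. We obtain
$$
V=L_1\oplus\dots\oplus L_4,\qquad W=W_1\oplus\dots\oplus W_4,\qquad W_i=H^0(L_i)^*,
$$
with pairwise non-isomorphic $L_i$ of degree~$3$. The space $K_z$ is spanned by
vectors $v_i(z)\in W_i$, each of which traces the cone over a plane cubic.

Fix general $z',z''\in E$, and let $\sigma_i$ be a nonzero section of $L_i$ vanishing
at both points. For general $z$ we have $W=K_z\oplus K_{z'}\oplus K_{z''}$. The form
$P$ has total degree $12m$ and degree at most $4m$ along each summand. So it is
homogeneous of degree $4m$ in the first one, and Euler's identity reads
$$
\sum_{i=1}^4\frac{\sigma_i}{\sigma_i(v_i(z))}\,\partial_{v_i(z)}P=4m\,P .
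$$
Let $z$ tend to the third zero $z_0$ of~$\sigma_1$. Since the $L_i$ are distinct,
only the first denominator tends to zero. Hence $\partial_{v_1(z_0)}P=0$. As $z'$
and $z''$ vary, the vectors $v_1(z_0)$ span~$W_1$, so $P$ does not depend on the
component in~$W_1$. The same holds for each~$W_i$. Then $P$ is constant, which is
impossible.

\subsection{$n\ge7$}

Here $\rho\ge5$. Take distinct points $z_1,\dots,z_{\rho-1}$, and put $Z=\sum z_i$ and
$K=\sum K_{z_i}$. By~(\ref{P}),
$$
\deg_KP\le(\rho-1)\rho m<(\rho^2-4)m=\deg P,
$$
so $P$ vanishes on~$K$. It remains to show that these subspaces fill a dense subset
of~$W$. As in Terracini's lemma, we compute the differential of the map
$$
(z_i,v_i)_{i=1}^{\rho-1}\mapsto\sum v_i,\qquad v_i\in K_{z_i}=V_{z_i}^* .
$$
Its image contains~$K$. The quotient $W/K$ is dual to $H^0(V(-Z))$ and has dimension
$r-\rho(\rho-1)=\rho-4$. Moving $z_i$ contributes to this quotient the functional
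$$
\sigma\mapsto\langle v_i,\sigma'(z_i)\rangle,\qquad\sigma\in H^0(V(-Z)).
$$
The map $\sigma\mapsto\sigma'(z_i)$ is injective, because $V(-Z-z_i)$ is semistable of
degree~$-4$. So a suitable choice of $v_i$ produces any prescribed functional. We
have $\rho-1$ independent choices, and can make the functionals span~$W/K$. The
differential is then surjective, and therefore $P=0$.

Proposition~\ref{key} is proved.

\section{Absence of conservation laws}
\label{sec laws}

In this section and the next, $n\ge5$. The characters of the torus $Y$ are the monomials
$a^\alpha=\prod a_{ij}^{\alpha_{ij}}$, where the integer matrix $\alpha$ has zero row
and column sums. Let $e_{ij}$ be the one-parameter subgroup that rescales~$a_{ij}$.
The $e_{ij}$ are primitive, pairwise non-proportional, and generate the lattice of
one-parameter subgroups. Let $Y'$ be the smooth toric variety whose fan consists
of the origin and the rays through~$\pm e_{ij}$. It is $Y$ with $2n^2$ divisors
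$\{a_{ij}=0\}$ and $\{a_{ij}=\infty\}$ added. Let $\widehat Y$ be the blow-up of $Y'$
at the unit of~$Y$, which is the class of the rank one matrices, and let $\Theta$ be the
exceptional divisor.

The first assertion below is a version, modulo gauge, of the singularity analysis
in~\cite{BT}.

\begin{lemma}
\label{lem divisors}
The maps $I'$, $J$ and $\Phi$ permute the prime divisors of~$\widehat Y$ and are local
isomorphisms at their general points. No prime divisor of $\widehat Y$ is periodic
under~$\Phi$.
\end{lemma}

\pf Transposition and $J$ are automorphisms of~$\widehat Y$; the latter fixes
$\Theta$ and exchanges $\{a_{ij}=0\}$ with $\{a_{ij}=\infty\}$. The involution $I'$ is
an automorphism of the part of $Y$ where the determinant and all cofactors are
nonzero. It exchanges $\{a_{ij}=0\}$ with the zero divisor of the corresponding
cofactor.

Near a general point of~$\Theta$, write
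$\A=S\,{\rm diag}(1,\epsilon\mathcal X)\,S^{\rm T}$, where $\mathcal X$ has size $n-1$ and
$S$ is the identity matrix with its first column replaced by ones. As $\epsilon\to0$,
the matrix $\epsilon\A^{-1}$ tends to a general matrix with zero row and column sums.
A general singular matrix is gauge equivalent to one of these. So $I'$ exchanges
$\Theta$ with $\{\det=0\}$.

Finally, with $s=a_{11}-u\mathcal X^{-1}v$ we have the gauge equivalence
$$
\begin{pmatrix}a_{11}&u\\ v&\mathcal X\end{pmatrix}^{-1}\sim
\begin{pmatrix}s&-u\mathcal X^{-1}\\ -\mathcal X^{-1}v&
\mathcal X^{-1}+s^{-1}\mathcal X^{-1}vu\mathcal X^{-1}\end{pmatrix}.
$$
So $I'$ maps $\{a_{11}=\infty\}$, and likewise each $\{a_{ij}=\infty\}$, onto itself.
A birational map of smooth varieties that takes a divisor onto a divisor is a local
isomorphism at its general point. This proves the first assertion.

A periodic divisor has a finite orbit under the group generated by $I'$ and~$J$.
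Discard $\Theta$ and the divisors $\{a_{ij}=\infty\}$ from this orbit. By the
description just given, the remaining set is nonempty and defines a bi-invariant
hypersurface in $\C^{n\times n}$. This contradicts Proposition~\ref{key}.\eop

\noindent{\em Proof of Theorem\/}~\ref{th1}. We may assume that $k$ is even. Then
$\Phi^k$ commutes with the gauge group. Call $h$ an {\em integral\/} if
$h\circ\Phi^k=h$.

First let $h\ne0$ be a gauge invariant integral. The components of its divisor on
$\widehat Y$ are periodic, so there are none. Then $h$ is a multiple of a character with
no zero or pole on any $\{a_{ij}=0\}$, that is, a constant.

Next let $h\ne0$ be a semi-invariant integral, meaning that the gauge group multiplies it
by a character, its weight. Since $J$ and $I'$ conjugate $\Phi^k$ to its inverse,
$h\circ J$ and $h\circ I'$ are integrals of the inverse weight. So
$h\cdot(h\circ J)$ and $h\cdot(h\circ I')$ are constants. If $h$ were nonconstant,
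its zeros and poles in $\C^{n\times n}$ would therefore form a bi-invariant hypersurface.
Hence $h$ is constant.

(a) Suppose $\Phi^k$ preserves $\{f=0\}$, with $f$ irreducible. If this hypersurface
is gauge invariant, it defines a periodic divisor of~$\widehat Y$, contrary to
Lemma~\ref{lem divisors}. Otherwise the decomposition $f=\sum f_\chi$ by weights has
at least two terms. The map $\Phi^k$ is an isomorphism between two gauge invariant open
sets, and both meet $\{f=0\}$. So all zeros and poles of $u=(f\circ\Phi^k)/f$ lie on gauge
invariant hypersurfaces, and $u$ is a semi-invariant. In the equality
$\sum f_\chi\circ\Phi^k=\sum uf_\chi$, the finite set of weights of $f$ is preserved by
multiplication by the weight of~$u$. That weight is therefore trivial, and
$f_\chi\circ\Phi^k=uf_\chi$ for each~$\chi$. The ratio of two different $f_\chi$ is a
nonconstant semi-invariant integral, which we have excluded.

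(b) The components of a general level set of a nonconstant integral would be permuted
by~$\Phi^k$. This contradicts (a) for a multiple of~$k$.

(c) By a theorem of Amerik and Campana~\cite[Th\'eor\`eme~4.1]{AC}, if a dominant rational
self-map of a complex projective variety has no nonconstant invariant rational function, then
all points outside a countable union of proper subvarieties have Zariski dense orbits.
In particular, some matrix with algebraically independent entries has a dense
orbit. All such matrices are conjugate under field automorphisms of~$\C$, and $\Phi$ is
defined over~$\mathbb Q$.\eop

\section{Absence of explicit formulas}
\label{sec explicit}

An affine map can have dense orbits, so Theorem~\ref{th2} needs a further argument.
We show that an explicit formula would give infinitesimal symmetries
of~$\widehat Y$, which has none. The continuation of local symmetries over a simply
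connected space is an idea of Nomizu~\cite{No}; for a related, Galois-theoretic approach
to the integrability of maps, see~\cite{CR}.

By a {\em local system of vector fields\/} we mean a locally constant sheaf of
finite-dimensional spaces of holomorphic vector fields. On a connected manifold, two such
systems that agree near one point agree everywhere.

\begin{lemma}
\label{lem fields}
No nonzero local system of vector fields on a dense Zariski open set $Y^\circ\subset Y$
is preserved by $\Phi^k$ at general points.
\end{lemma}

\pf Suppose there is such a system. Let $\Delta$ be one of the finitely many prime divisors of
$\widehat Y$ that miss~$Y^\circ$. By Lemma~\ref{lem divisors}, some power of $\Phi^k$ maps a
Zariski open set meeting $\Delta$ isomorphically into~$Y^\circ$. Pulling back, we extend the
system over the general point of~$\Delta$. In this way it extends to the complement of
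a subvariety of codimension at least two in~$\widehat Y$. This complement is simply
connected, since the loops around the divisors $\{a_{ij}=0\}$ generate~$\pi_1(Y)$.
So the system has a nonzero global section. By Hartogs' theorem, it extends to a
holomorphic vector field on~$\widehat Y$, or equivalently to a field on $Y'$ vanishing at
the unit.

Expand this field on $Y$ in a Laurent series $\sum a^\alpha\xi_\alpha$, where the
$\xi_\alpha$ are translation invariant fields. Averaging over the compact torus shows
that each term is holomorphic on~$Y'$. If $\alpha_{ij}<0$, regularity along
$\{a_{ij}=0\}$ forces $\xi_\alpha$ to be proportional to~$e_{ij}$. A nonzero
$\alpha$ has at least two negative entries, so $\xi_\alpha=0$. The field thus equals~$\xi_0$.
Since it vanishes at the unit, it is zero, a contradiction.\eop

\noindent{\em Proof of Theorem\/}~\ref{th2}. Suppose that the sequence is explicit.

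{\em Step 1: the closure of the orbit.} Let $\mathfrak g$ be the Lie algebra of~$G$. Add
a variable $T\in{\rm GL}(\mathfrak g)$ evolving by $T\mapsto dL\circ T$. The components of
the 1-forms
\begin{equation}
T^{-1}(g^{-1}dg),\qquad T^{-1}dT
\label{forms}
\end{equation}
are invariant under the evolution and span the cotangent spaces of
$G\times{\rm GL}(\mathfrak g)$. Let $\Psi$ be the evolution map of all the
variables $g,T,t^{(1)},\dots,t^{(l)}$.

The Zariski closures of the tails of our $\Psi$-orbit stabilize, and $\Psi$ permutes the
components of the stable closure. The orbit of $\A$ is dense, so $\pi$ is dominant on
one of these components, say~$X$. Replacing $\Psi$ and $\Phi^k$ by the same power of each, we get
a dominant rational self-map $\Psi$ of $X$ with a dense orbit, and
$\pi\circ\Psi=\Phi^k\circ\pi$. Because of the dense orbit, {\em every invariant rational
function on $X$ is constant}.

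Let $\mathbb F_0$ be the algebraic closure in $\C(X)$ of the field generated by the
coordinates of $g$ and~$T$. Let $\mathbb F_i$ be the algebraic closure in $\C(X)$ of
$\mathbb F_{i-1}(t^{(i)})$. These fields are stable under~$\Psi^*$. Omit the steps with
$\mathbb F_i=\mathbb F_{i-1}$, and stop at the first field that contains $\pi^*\C(Y)$. We
call it $\mathbb F_l$, where now $l\ge0$, and replace $X$ by a smooth variety with this
function field.

{\em Step 2: an invariant form.} Choose a basis $\omega_1,\dots,\omega_s$ of the
differentials of $\mathbb F_0$ among the forms~(\ref{forms}), and complete it by the
forms $d\log t^{(1)},\dots,d\log t^{(l)}$. By~(\ref{products}), $\Psi^*$ takes each basis
form to itself plus a combination of earlier ones. The same holds for their wedge
products of a given degree, in lexicographic order. Hence the top coefficient of
any invariant form is invariant, and so constant.

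Let $\Omega$ be the pullback under $\pi$ of a volume form on~$Y$, divided by its top
coefficient. The form $\Psi^*\Omega$ is a multiple of $\Omega$ by a function and also has top
coefficient~$1$. So $\Psi^*\Omega=\Omega$. At general points the kernel of $\Omega$ is the
kernel of~$d\pi$.

{\em Step 3: symmetries of this form.} We claim that a dense Zariski open set
$X^\circ\subset X$ carries a $\Psi$-invariant local system $\mathfrak m$ of vector fields
that preserve $\Omega$ and are not all tangent to the fibres of~$\pi$.

If $l=0$, all the basis forms are invariant. The coefficients of $\Omega$ and of the
$d\omega_i$ are then invariant, hence constant. By Lie's theorem, the $\omega_i$ are
locally the left-invariant forms of a Lie group. Let $\mathfrak m$ consist of the fields
preserving every~$\omega_i$. These are the right-invariant fields, so they span the
tangent space.

If $l>0$, let $\mathfrak m$ be spanned by the derivation $\xi$ of $\mathbb F_l$ over
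$\mathbb F_{l-1}$ with $\xi(t^{(l)})=t^{(l)}$. It commutes with~$\Psi^*$. Its kernel is
$\mathbb F_{l-1}$, so by the choice of $l$ it is not tangent to the fibres. The Lie
derivative along $\xi$ kills the basis forms. It therefore takes an invariant form, whose top
coefficient is constant, to an invariant form with a lower top term. So a power of
$\xi$ kills each coefficient of~$\Omega$. If $\xi$ itself did not kill one of them, we would
obtain $h\in\mathbb F_l$ with $\xi(h)=1$. Then $d\log t^{(l)}$ would be exact on a curve
over~$\mathbb F_{l-1}$, although it has nonzero residues. Thus $\xi$ preserves~$\Omega$.

{\em Step 4: descent to~$Y$.} Shrink $X^\circ$ so that $\pi$ is a submersion on it with
$\ker d\pi=\ker\Omega$. Over a dense Zariski open set $Y^\circ$, the map $\pi|_{X^\circ}$ is a
topologically locally trivial fibration~\cite[Corollaire~5.1]{V}. The fields of
$\mathfrak m$ preserve $\ker d\pi$. So their germs at $x$ project to a nonzero
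finite-dimensional space $\mathfrak k_x$ of germs at~$\pi(x)$, and this space is constant on
each connected component of a fibre. The finite sums
$$
\mathcal K_y=\sum_{x\in X^\circ,\ \pi(x)=y}\mathfrak k_x
$$
form a nonzero local system on~$Y^\circ$. For general~$y$, each component of the fibre
contains a point $x$ at which $\Psi$ is a local biholomorphism into~$X^\circ$. There $\Phi^k$
takes $\mathfrak k_x$ to~$\mathfrak k_{\Psi(x)}$. Hence $\Phi^k$ takes $\mathcal K_y$
into $\mathcal K_{\Phi^k(y)}$, and onto it by equality of dimensions. This contradicts
Lemma~\ref{lem fields}.\eop

\section{Small and composite values of $n$}
\label{sec other n}

\subsection{$n\le4$}

The columns of the matrix~(\ref{ansatz}) lie on the elliptic normal curve traced by one
column as its parameter $\mu_j$ varies. This curve also passes through the $n$ coordinate
points, at $\mu_j=-x-\lambda_i$. These are the configurations of
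section~\ref{sec leading}, and $r=n^2-4n$ is their codimension. For $n\le4$ we have $r\le0$,
and Proposition~\ref{key} fails. For $n=3$, the zeros of $\det\A$ and of the numerator of
$\det J(\A)$ form a bi-invariant hypersurface. For $n=4$, so do the zeros of all the
$2\times2$ minors. Both facts underlie the solutions in~\cite{K}.

\subsection{Composite $n$}

Theorems \ref{th1} and~\ref{th2} leave room for solvable families of codimension
at least two, and~(\ref{ansatz}) is not always the largest. We use the generalized tensor
product, which Hosoya and Suzuki~\cite{HS} introduced for type~II matrices, that is, for
matrices fixed by $J\circ I'$ up to a scalar.

\begin{proposition}
If $n=n_1\cdots n_l$ with all $n_i\ge2$, there is a family of matrices with
$$
n\Bigl(1+\sum_{i=1}^l\min(n_i-1,3)\Bigr)
$$
parameters on which $\Phi^{2\nu}(\A)$ is explicit for very general initial data.
\end{proposition}

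\pf For $l=1$ this is the result of~\cite{K}. Let $n=n'n''$, and suppose that we have
gauge invariant solvable families of sizes $n'$ and~$n''$, with $d'$ and $d''$ parameters.
Take $n''$ matrices $\mathcal B^{(\beta)}$ from the first and $n'$ matrices
$\mathcal C^{(i)}$ from the second, and put
$$
\A_{(i,\alpha),(j,\beta)}=\mathcal C^{(i)}_{\alpha\beta}\,\mathcal B^{(\beta)}_{ij}.
$$
Clearly $J$ acts on each small matrix separately. So does~$I'$: the matrix $\A$ is the
product of two matrices that are block diagonal in suitable orderings, with blocks
$\mathcal C^{(i)}$ and~$\mathcal B^{(\beta)}$, and $I'$ is multiplicative. Thus the new
family is solvable, and it is gauge invariant. For fixed $i$ and~$\beta$, the entries of $\A$
determine column $\beta$ of $\mathcal C^{(i)}$ and row $i$ of $\mathcal B^{(\beta)}$ up to
reciprocal factors. So the family has $d=n''d'+n'd''-n$ parameters. Equivalently,
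$d/n-1=(d'/n'-1)+(d''/n''-1)$, and induction on $l$ finishes the proof.\eop

This exceeds $4n$ for every composite $n\ge8$, and gives $n+\frac32\,n\log_2n$ parameters
when $n$ is a power of~$4$. We do not know the largest dimension of a solvable family
for any $n\ge5$.

\end{document}
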